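# A short proof of the Burstall–Pedit dressing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall and Pedit proved that every primitive harmonic map of semisimple finite type lies in the dressing orbit of a vacuum solution. They proved the same for every map generated by a constant potential with semisimple residue. We give a short elementary proof of both statements, for every compact semisimple group and every finite order automorphism. The new idea is to minimise the norm of an eigenbasis of the residue, rather than the norm of the residue itself. This removes the invariant theory from the proof.

## 1. Previous work and what is new

The theorem is Theorem 3.7 and Corollary 3.8 of [BP], in the numbering of the arXiv version. Special cases were proved earlier by Dorfmeister and Wu [DW] for SU(2) and by Wu [W] for SO(5). For maps into $S^2$, McIntosh [M2] later computed dressing matrices from suitable spectral data. I know of no proof of the general case other than that of [BP].

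That proof has four parts. The table lists them beside their replacements.

| Task | In [BP] | Here |
|---|---|---|
| Make the residue normal | Lemma 3.6, which rests on Vinberg's theorem [V] that semisimple orbits in a graded Lie algebra are closed | A shortest eigenbasis (Lemma 1) |
| Make the potential commute with its residue | The inverse of a local chart, with invariant neighbourhoods | One implicit equation (Lemma 2) |
| Pass from conjugation to dressing | Intertwining results (2.7, 2.8, 2.12) and a description of the fibres of the Symes map (3.1–3.3) | The single identity (4) |
| Treat maps of finite type | Proposition 2.11, quoted from the Adler–Kostant–Symes theory of [BP2] | The linear equation (3) |

The main novelty is the proof of Lemma 1, whose statement is attributed in [BP] to McIntosh's thesis. The known proof minimises the norm on an adjoint orbit, and needs Vinberg's theorem to know that a minimum exists. We minimise over a translate of the group itself, where existence is immediate. One derivative then shows that the residue has become normal. Norm minimisation as a method goes back to Kempf and Ness [KN]; see [D] for other uses in Lie theory.

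The other changes are economies. Lemma 2 is the inverse function argument of [BP] in a shorter form. Identity (4) shows that the fibres of the Symes map need not be determined. Equation (3) is a known computation from [FPPS]; see [M2, §1.3].

Beyond the definitions and textbook Lie theory, the proof uses three facts:

- A nonempty closed set of matrices has an element of least norm.
- The holomorphic implicit function theorem.
- Solutions of linear ordinary differential equations depend holomorphically on holomorphic parameters.

No lemma of [BP] is used. That paper also contains a separate result on higher flows, its Theorem 4.2, which we do not revisit.

## 2. Definitions and statement

The setting is that of [BP, §2], written with matrices.

**Groups.** Let $G$ be a compact semisimple Lie group. Let $\tau$ be an automorphism of order $k\ge2$ with fixed group $K$, and put $\omega=e^{2\pi i/k}$. Embed $G$ in $\mathrm{SU}(n)$. Then $G^{\mathbb C}$ and $K^{\mathbb C}=(G^{\mathbb C})^\tau$ are closed subgroups of $\mathrm{SL}(n,\mathbb C)$. Conjugation with respect to $G$ is $\bar g=(g^*)^{-1}$ on the group and $\bar X=-X^*$ on the Lie algebra. Fix an Iwasawa decomposition $K^{\mathbb C}=KB$, so that multiplication $K\times B\to K^{\mathbb C}$ is a diffeomorphism.

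Let $\mathfrak g_j\subset\mathfrak g^{\mathbb C}$ be the $\omega^j$-eigenspace of $\tau$. These spaces are preserved by $K^{\mathbb C}$, and
$$\mathfrak g_0=\mathfrak k^{\mathbb C},\qquad [\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j},\qquad \overline{\mathfrak g_j}=\mathfrak g_{-j}.$$
An element $X$ is *semisimple* if $\operatorname{ad}X$ is diagonalisable. Equivalently, $X$ is a diagonalisable matrix [H, §6.4].

**Loops.** A function $\gamma(\lambda)$ with values in $G^{\mathbb C}$ or $\mathfrak g^{\mathbb C}$ is *twisted* if $\gamma(\omega\lambda)=\tau\gamma(\lambda)$. It is *real* if $\gamma(1/\bar\lambda)=\overline{\gamma(\lambda)}$. For $0<\epsilon<1$ we use three groups of twisted holomorphic $G^{\mathbb C}$-valued maps, smooth up to the boundary:

- $\Lambda_E^\epsilon$ consists of the real maps on $\epsilon<|\lambda|<1/\epsilon$.
- $\Lambda_I^\epsilon$ consists of the maps on $|\lambda|<\epsilon$. Their values at $0$ lie in $K^{\mathbb C}$.
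- $\Lambda_{I,B}^\epsilon\subset\Lambda_I^\epsilon$ consists of those whose value at $0$ lies in $B$.

By a theorem of McIntosh [M1], every smooth twisted loop $\gamma$ on $|\lambda|=\epsilon$ factors uniquely and smoothly as $\gamma=\gamma_E\gamma_I$, with $\gamma_E\in\Lambda_E^\epsilon$ and $\gamma_I\in\Lambda_{I,B}^\epsilon$. The existence of this factorisation is needed only to define the objects in the theorem. Any further factorisation we need will be written down.

**Dressing.** Extended framings of primitive harmonic maps $\mathbb C\to G/K$ are in particular smooth families $F(z)$, $z\in\mathbb C$, of real twisted holomorphic maps $\mathbb C^*\to G^{\mathbb C}$. As in [BP] they are based, meaning that $F(0)\in K$. The harmonic map is $F|_{\lambda=1}K$. It is identified with the class $[F]$ of $F$ modulo right multiplication by smooth maps $\kappa:\mathbb C\to K$. The *dressing action* of $g\in\Lambda^\epsilon_{I,B}$ is
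$$g\#F=(gF)_E,\qquad g\#[F]=[g\#F].$$

Three kinds of extended framing occur.

*Vacuum solutions.* For $A\in\mathfrak g_{-1}$ with $[A,\bar A]=0$, put
$$F_A(z)=\exp(z\lambda^{-1}A+\bar z\lambda\bar A).$$

*Framings generated by a potential.* A *potential of radius* $\epsilon'<1$ is a twisted $\mathfrak g^{\mathbb C}$-valued map $\eta=\sum_{j\ge-1}\lambda^j\eta_j$ such that $\lambda\eta$ is holomorphic on $|\lambda|<\epsilon'$ and smooth up to the boundary. Put
$$F^\eta(z)=(e^{z\eta})_E=e^{z\eta}\,\big((e^{z\eta})_I\big)^{-1}.$$
By Morera's theorem, the last expression continues $F^\eta(z)$ holomorphically to $0<|\lambda|\le\epsilon'$. Reality then continues it to $\mathbb C^*$.

*Framings of finite type.* Here there is a positive integer $m\equiv1\pmod k$ and a smooth family of real twisted Laurent polynomials $\xi(z)=\sum_{|j|\le m}\lambda^j\xi_j(z)$ such that
$$d\xi=[\xi,\alpha],\qquad \alpha:=F^{-1}dF=\lambda^{-1}\xi_{-m}\,dz+\alpha_0+\lambda\,\xi_m\,d\bar z. \tag{1}$$
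The $\mathfrak k$-valued form $\alpha_0$ is independent of $\lambda$. In [BP] it is given by a formula in $\xi_{1-m}$, which we shall not need. The map has *semisimple finite type* if $\xi_{-m}$ is semisimple.

**Theorem (Burstall–Pedit).** *Let $F$ be either*

*(a) $F^\eta$, where $\eta$ is a potential of radius $\epsilon'$ with $\eta_{-1}$ semisimple, or*

*(b) an extended framing of semisimple finite type.*

*Then there is a vacuum solution $F_A$ such that, for every sufficiently small $\epsilon>0$, some $g\in\Lambda^\epsilon_{I,B}$ satisfies*
$$g\#[F]=[F_A]\qquad\text{and}\qquad [F]=g^{-1}\#[F_A].$$

## 3. Proof

**Lemma 1.** *If $X\in\mathfrak g_{-1}$ is semisimple, there is $b\in B$ such that $A=bXb^{-1}$ satisfies $[A,\bar A]=0$.*

*Proof.* Let $P$ be an invertible matrix whose columns are eigenvectors of $X$. The group $K^{\mathbb C}$ is closed in $\mathrm{SL}(n,\mathbb C)$, and hence in the space of all matrices. So $K^{\mathbb C}P$ is closed, and it contains a matrix $Q$ of least Hilbert–Schmidt norm. Left multiplication by $K$ preserves this norm, so we may take $Q=bP$ with $b\in B$.

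Put $A=bXb^{-1}\in\mathfrak g_{-1}$. The columns $v_j$ of $Q$ form a basis, and $Av_j=\mu_jv_j$ for some scalars $\mu_j$. The Hermitian matrix $H=[A,A^*]$ lies in $[\mathfrak g_{-1},\mathfrak g_1]\subset\mathfrak k^{\mathbb C}$, so $e^{tH}Q\in K^{\mathbb C}P$ for real $t$.

Write $N_j=A-\mu_jI$. Then $H=N_jN_j^*-N_j^*N_j$ and $N_jv_j=0$. Minimality of $Q$ gives
$$0=\frac12\,\frac{d}{dt}\Big|_{t=0}\|e^{tH}Q\|^2=\sum_j\langle Hv_j,v_j\rangle=\sum_j\|N_j^*v_j\|^2 .$$
Hence $A^*v_j=\bar\mu_jv_j$ for all $j$. So $A$ and $\bar A=-A^*$ are diagonal in the same basis, and they commute. ∎

**Lemma 2.** *Let $\zeta$ be a potential with semisimple residue $A=\zeta_{-1}$. Near $\lambda=0$ there is a twisted holomorphic $\mathfrak g^{\mathbb C}$-valued function $y$, with $y(0)=0$, such that $e^{y}\zeta e^{-y}$ commutes with $A$.*

*Proof.* Let $V=[A,\mathfrak g^{\mathbb C}]$. Since $\tau A=\omega^{-1}A$, we have $\tau V=V$. Since $A$ is semisimple, $\operatorname{ad}A$ is invertible on $V$. For small $\lambda$ and $v\in V$, put
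$$\Psi(\lambda,v)=[A,\;e^{v}\,\lambda\zeta(\lambda)\,e^{-v}]\in V.$$
This map is holomorphic and $\Psi(0,0)=0$. Its derivative in $v$ at $(0,0)$ is $-(\operatorname{ad}A)^2|_V$, which is invertible. So there is a unique holomorphic $V$-valued germ $y$ with $y(0)=0$ and $\Psi(\lambda,y(\lambda))=0$.

Since $\Psi(\omega\lambda,\tau v)=\omega^2\tau\Psi(\lambda,v)$, the germ $\tau^{-1}y(\omega\lambda)$ is also a solution. By uniqueness it equals $y(\lambda)$, so $y$ is twisted. ∎

**Proof of the theorem.** We first show that, in both cases,
$$F(z)=e^{z\eta}\,p(z)^{-1}\qquad(0<|\lambda|<\epsilon'), \tag{2}$$
where $\eta$ is a potential with semisimple residue and $p:\mathbb C\to\Lambda_I^{\epsilon'}$ is smooth. In case (a) this is the definition of $F^\eta$.

In case (b), take any $\epsilon'\in(0,1)$. By (1), $F\xi F^{-1}$ is independent of $z$. Thus
$$\eta=\lambda^{m-1}F\xi F^{-1}=\lambda^{m-1}F(0)\,\xi(0)\,F(0)^{-1}$$
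is a potential with semisimple residue. The twisted map $p=F^{-1}e^{z\eta}$ satisfies
$$dp=(\lambda^{m-1}\xi\,dz-\alpha)\,p,\qquad p|_{z=0}=F(0)^{-1}\in K. \tag{3}$$
The two terms in $\lambda^{-1}$ cancel, so the coefficient in (3) is a $\mathfrak g^{\mathbb C}$-valued polynomial in $\lambda$. Solving (3) along the segment from $0$ to $z$ therefore extends $p(z)$ holomorphically across $\lambda=0$, with values in $G^{\mathbb C}$ and smoothly in $z$. This proves (2).

Now apply Lemma 1 to $\eta_{-1}$, obtaining $b$ and $A$. Apply Lemma 2 to $b\eta b^{-1}$, obtaining $y$. Take any $\epsilon<\epsilon'$ such that $y$ is holomorphic on a neighbourhood of $|\lambda|\le\epsilon$, and put
$$g=e^{y}b\in\Lambda^\epsilon_{I,B}.$$
The potential $g\eta g^{-1}$ has residue $A$ and commutes with $A$. So $g\eta g^{-1}=\lambda^{-1}A+h$, where $h$ is twisted, is holomorphic on $|\lambda|\le\epsilon$, and commutes with $A$. Using (2) and $[A,h]=[A,\bar A]=0$, we get
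$$gF=e^{z\lambda^{-1}A}\,e^{zh}\,g\,p^{-1}=F_A\,q,\qquad q:=e^{-\bar z\lambda\bar A}\,e^{zh}\,g\,p^{-1}. \tag{4}$$

Each of the four factors of $q(z)$ lies in $\Lambda_I^\epsilon$. Let $\kappa(z)$ be the $K$-factor of $q(z)|_{\lambda=0}\in KB$; it is smooth in $z$. Then
$$gF=(F_A\kappa)(\kappa^{-1}q),\qquad F_A\kappa\in\Lambda_E^\epsilon,\quad \kappa^{-1}q\in\Lambda^\epsilon_{I,B}.$$
Hence $g\#F=F_A\kappa$, that is, $g\#[F]=[F_A]$. The same reasoning applied to $g^{-1}F_A=Fq^{-1}$ gives $g^{-1}\#[F_A]=[F]$. ∎
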